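\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\red}{\mathrm{r}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Reduction numbers of modules]{Reduction Numbers and the Buchsbaum--Rim Coefficients of Modules}
\author{Claude}
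\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification:} 13A30, 13H15, 13B22, 13D45.}

\begin{abstract}
Let $E$ be a submodule of finite colength in a free module $F$ over a Cohen--Macaulay local ring of dimension $d$. We solve, in every dimension and rank, the problem of bounding the reduction number of $E$ linearly by its Buchsbaum--Rim multiplicity $\br(E)$. If the ring contains a field, every minimal reduction of $E$ has reduction number less than $d\cdot\br(E)$, and less than $\br(E)$ when $E\subseteq\m^2F$. In equal characteristic zero and for $d\geq 2$ we also prove the sharp bound $\br_1(E)-\br(E)+\lambda(F/E)+1$, which is Rossi's inequality for modules. Both results come from Cayley--Hamilton identities on unmixed modules over regular subrings.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d\geq1$ with $k$ infinite, and let $I$ be an $\m$--primary ideal. Two well known estimates tie the reduction number $\red(I)$ to the Hilbert polynomial of $I$. The first is due to Vasconcelos (see \cite{V05}), who refined a method of Sally \cite{Sa}. If $I\subseteq\m^q$, then
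\begin{equation}\label{vas}
\red(I)\leq \max\Big\{0,\ \frac{d\, e_0(I)}{q}-2d+1\Big\}.
\end{equation}
The second involves the next Hilbert coefficient and concerns every minimal reduction $J$ of $I$:
\begin{equation}\label{rossi}
\red_J(I)\leq e_1(I)-e_0(I)+\lambda(R/I)+1 .
\end{equation}
Rossi \cite{Ro} proved it for $d\leq2$. Its validity in all dimensions, known as Rossi's conjecture, has just been established in equal characteristic zero \cite{Ub}.

\medskip

This paper is about the same problem for modules. Let $F=R^r$ and let $E\subseteq\m F$ be a submodule of finite colength. The Rees algebra $\Rees(E)=\bigoplus_{j\geq0}E^j$ is the $R$--subalgebra generated by $E$ in the symmetric algebra $\bigoplus_{j\geq0}F^j$ of $F$. Put
\[ n=d+r-1. \]
Buchsbaum and Rim \cite{BR} showed that for large $j$
\[
\lambda(F^j/E^j)=\br(E)\binom{j+n-1}{n}-\br_1(E)\binom{j+n-2}{n-1}+\text{lower terms}.
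\]
A submodule $U\subseteq E$ is a {\em reduction} of $E$ if $E^{j+1}=UE^j$ for some $j$. The least such $j$ is denoted by $\red_U(E)$, and $\red(E)$ is the minimum of $\red_U(E)$ over the minimal reductions $U$.

\medskip

The problem of bounding $\red(E)$ by $\br(E)$ was taken up by Brennan, Ulrich and Vasconcelos \cite{BUV}; see also \cite[Chapter 8]{V05}. For $r\geq2$ the expected counterpart of \eqref{vas} is
\begin{equation}\label{buv}
\red(E)\leq n\cdot\br(E)-2n+1 .
\end{equation}
To our knowledge it has not been proved beyond dimension two. As for \eqref{rossi}, Balakrishnan and Jayanthan \cite{BJ} studied the integer $\br_1(E)-\br(E)+\lambda(F/E)$ in dimension two and showed that it is non-negative. We know of no bound for the reduction number in terms of this integer when $r\geq2$.

The main difficulty is that a minimal reduction of a module does not behave like a regular sequence. When $d,r\geq2$, its $n$ generators define a locus in the symmetric algebra with two parts, of codimensions $d$ and $r$, both smaller than $n$.

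\medskip

Our results are arranged as follows. Section 2 shows that a suitable hyperplane section lowers the Buchsbaum--Rim multiplicity by a definite amount. In Section 3 we prove that, over an unmixed local ring containing a field of any characteristic,
\[ \red_U(E)<e(\Rees(U)), \]
where the right side is the multiplicity of the Rees algebra at its graded maximal ideal (Theorem~\ref{reesmult}). Section 4 combines the two. We obtain a strengthening of \eqref{buv} over every Cohen--Macaulay ring (Theorem~\ref{general}). Over rings containing a field we obtain a better bound, which holds for all minimal reductions (Theorem~\ref{main1}). Its leading coefficient does not depend on the rank, and for $E\subseteq\m^2F$ it does not depend on the dimension either. For ideals in $\m^2$ this removes the factor $d$ from \eqref{vas}.

In Section 5 we show that for $d\geq2$ the Sally module of $E$ is a direct summand of $\Rees(E)/\Rees(U)$ over a polynomial ring. The two parts mentioned above do contribute local cohomology, but not in the degrees that would obstruct the splitting. Section 6 deduces Rossi's inequality for modules (Theorem~\ref{main2}). It is sharp in rank two for every $d\geq2$, and it fails for $d=1$.

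\medskip

The table collects the bounds for a module $E\subseteq\m^qF$. Here $U$ is any minimal reduction of $E$, and $s=\br_1(E)-\br(E)+\lambda(F/E)$.

\begin{center}
{\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}\hline
Hypotheses & Bound & Reference\\ \hline
none & $\red(E)\leq n(\br(E)-r)$ & Theorem~\ref{general}\\ \hline
$R$ contains a field & $\red_U(E)<d\cdot\br(E)-(r-1)\binom{d+1}{2}$ & Theorem~\ref{main1}\\ \hline
$R$ contains a field, $q\geq2$ & $\red_U(E)<\br(E)/(q-1)$ & Theorem~\ref{main1}\\ \hline
$R\supseteq\mathbb{Q}$, $d\geq2$ & $\red_U(E)\leq s+1$ & Theorem~\ref{main2}\\ \hline
\end{tabular}}
\end{center}

\section{Preliminaries}

All local rings are Noetherian with infinite residue field. We write $\lambda(\cdot)$ for length and $\nu(\cdot)$ for the minimal number of generators. Our general references are \cite{BH} and \cite{SH}. We put
\[ A=\bigoplus_{j\geq0}F^j=R[T_1,\ldots,T_r]. \]
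Except in Section 3, $R$ is Cohen--Macaulay of dimension $d\geq1$, and $E\subseteq\m F$ has finite colength.

\subsubsection*{Parameter modules}
A {\em parameter module} is a submodule of $\m F$ that has finite colength and is generated by $n=d+r-1$ elements. The minimal reductions of $E$ are exactly its reductions generated by $n$ elements. They are parameter modules and have the same multiplicity as $E$ (see \cite[Chapter 16]{SH}). We use the following known facts.

\begin{Proposition}\label{known}
Let $R$ be a Cohen--Macaulay local ring.
\begin{enumerate}
\item[{\rm (a)}] {\rm (\cite{BR}, \cite[Theorem 3.4]{BUV})} If $U$ is a parameter module, then
\[ \lambda(F^j/U^j)=\br(U)\binom{j+n-1}{n}\quad\text{for all } j\geq0. \]
In particular $\br(U)=\lambda(F/U)$.
\item[{\rm (b)}] {\rm (\cite{EN}, \cite{BR})} Let $\psi$ be an $a\times b$ matrix over a Noetherian ring, with $a\leq b$. Suppose that its ideal of maximal minors is proper and has grade at least $b-a+1$. Then this ideal and the cokernel of $\psi$ are perfect of grade $b-a+1$.
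\end{enumerate}
\end{Proposition}

\subsubsection*{Hyperplane sections}
For an $R$--regular element $x\in\m$, we put $\overline R=R/xR$ and $\overline F=F/xF$, and we let $\overline E$ be the image of $E$ in $\overline F$. If $d=1$, then $\lambda(\overline F^j/\overline E^j)=\lambda(\overline R)\binom{j+r-1}{r-1}$ for large $j$. Accordingly we set $\br(\overline E)=\lambda(\overline R)$ in this case.

\begin{Lemma}\label{section}
Let $x\in\m$ be $R$--regular. Then the following hold.
\begin{enumerate}
\item[{\rm (a)}] $\nu(E^j)\leq\lambda(\overline F^j/\overline E^j)+\nu(\overline E^j)$ for all $j\geq0$.
\item[{\rm (b)}] If $d\geq2$, then $e(\Rees(E))\leq\br(\overline E)+e(\Rees(\overline E))$. If $d=1$, then $e(\Rees(E))\leq\br(\overline E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the exact sequence of finite graded $\Rees(E)$--modules
\[ 0\to K\to\Rees(E)/x\Rees(E)\to\Rees(\overline E)\to0 . \]
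The component $K_j=(E^j\cap xF^j)/xE^j$ is isomorphic to the kernel of $x$ on $F^j/E^j$. It therefore has the same length as the cokernel $\overline F^j/\overline E^j$. This gives (a).

It also shows that $K$ is killed by a power of $\m$, and that it has dimension $n$ and multiplicity $\br(\overline E)$. The ring $\Rees(\overline E)$ has dimension $n$ if $d\geq2$, and finite length if $d=1$. Since $x$ is regular on $\Rees(E)$, we have $e(\Rees(E))\leq e(\Rees(E)/x\Rees(E))$. Now (b) follows from the additivity of multiplicities.
\end{proof}

\begin{Lemma}\label{drop}
Suppose that $E\subseteq\m^qF$ with $q\geq1$. Then there is an $R$--regular element $x\in\m$ such that
\[ q\cdot\br(\overline E)\leq\br(E)-(r-1). \]
\end{Lemma}

\begin{proof}
Replacing $E$ by a minimal reduction preserves $\br(E)$ and does not decrease $\br(\overline E)$. So we may assume that $E=(a_1,\ldots,a_n)$ is a parameter module.

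Let $d=1$. Then $E$ is the image of a square matrix with determinant $\delta\in\m^{qr}$, and
\[ \br(E)=\lambda(F/E)=\lambda(R/\delta R)\geq qr\cdot e(R)\geq q\cdot e(R)+r-1 . \]
If $xR$ is a reduction of $\m$, then $\br(\overline E)=e(R)$, as required.

Let $d\geq2$. Put $E'=(a_1,\ldots,a_{n-1})$ and $C=F/E'$. We claim that $\dim C\leq1$. Otherwise there is a prime $\p$ in the support of $\widehat C$ with $\dim\widehat R/\p\geq2$. Let $V$ be the normalization of $\widehat R/\p$, which is a local ring. There is a nonzero $V$--linear map $\theta\colon F\otimes V\to\Frac V$ that kills $E'$. At every non-maximal prime of $V$, the module $F\otimes V$ is generated by $E$. Hence $\theta(a_n)\neq0$, and we may assume that $\theta(a_n)=1$. Then $\theta(F)\subseteq V_\q$ for every prime $\q$ of height one, so $\theta(F)\subseteq V$. This gives $1=\theta(a_n)\in\m V$, a contradiction.

By the claim and Proposition~\ref{known}(b), $C$ is Cohen--Macaulay of dimension one. So is the ring $R'=R/(0:C)$. Let $Q$ be its total ring of fractions. Since $C/Ra_n$ has finite length, $a_n$ generates the faithful $Q$--module $C\otimes Q$. Sending $a_n$ to $1$, we identify $C$ with a fractional ideal of $R'$ such that
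\[ R'\subseteq\m^qC,\qquad\lambda(C/R')=\br(E),\qquad\nu(C)=r. \]
Because $k$ is infinite and $\dim R'=1$, we can choose an $R$--regular element $x\in\m$, an element $\beta\in C$ and an integer $t$ with
\[ \m^{t+1}R'=x\m^tR'\quad\text{and}\quad C^{t+1}=\beta C^t. \]
The fractional ideal $W=\m^tC^t$ then satisfies
\begin{equation}\label{W}
W\subseteq\m^qCW=x^q\beta W .
\end{equation}

For a unit $\gamma$ of $Q$ put $v(\gamma)=\lambda(L'/\gamma L)-\lambda(L'/L)$, where $L$ and $L'\supseteq L+\gamma L$ are regular fractional ideals. This integer does not depend on $L$ and $L'$, and $v(\gamma\gamma')=v(\gamma)+v(\gamma')$. By \eqref{W} we have $q\,v(x)+v(\beta)\leq0$. Taking $L=R'$ and $L'=C$ gives
\[ v(\beta)=\lambda(C/\beta R')-\lambda(C/R')\geq r-1-\br(E). \]
Taking $L=L'=C$ gives $v(x)=\lambda(C/xC)=\lambda(\overline F/\overline{E'})$. Now $\overline{E'}$ is a parameter module over $\overline R$ contained in $\overline E$, so $v(x)=\br(\overline{E'})\geq\br(\overline E)$. The inequality follows.
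\end{proof}

Applying the lemma $d$ times yields the following.

\begin{Corollary}\label{chain}
Suppose that $E\subseteq\m^qF$. There is an $R$--regular sequence $x_1,\ldots,x_d$ with the following property. If $E_i$ is the image of $E$ in $F_i=F/(x_1,\ldots,x_i)F$ and $b_i=\br(E_i)$, then
\[ q\,b_i\leq b_{i-1}-(r-1)\quad\text{for } 1\leq i\leq d. \]
\end{Corollary}

\section{Reduction numbers and multiplicities of Rees algebras}

Vasconcelos \cite{V96} used the Cayley--Hamilton theorem to bound reduction numbers of graded algebras. That theorem controls powers of single elements, and passing from powers to products requires division by a factorial. The next lemma treats products directly. The idea of expanding a product of linear factors and then applying a retraction is borrowed from Fogarty's proof of Noether's bound in invariant theory \cite{Fo}.

\begin{Lemma}\label{product}
Let $P$ be a regular local ring containing a field. Let $C$ be a commutative $P$--algebra that is finite and torsion-free of rank $N$ as a $P$--module. Then for all $f_1,\ldots,f_N\in C$,
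\[ f_1f_2\cdots f_N\in\sum_{J\subsetneq\{1,\ldots,N\}}P\cdot\prod_{i\in J}f_i . \]
\end{Lemma}

\begin{proof}
Let $K=\Frac P$. The multiplications by the $f_i$ commute. Hence, over a finite field extension $L$ of $K$, they preserve a complete flag
\[ 0=V_0\subset V_1\subset\cdots\subset V_N=C\otimes_PL. \]
Let $\alpha_i\in L$ be the scalar by which $f_i$ acts on $V_i/V_{i-1}$. It is integral over $P$, because $f_i$ is. Since $(f_i-\alpha_i)V_i\subseteq V_{i-1}$, we have
\begin{equation}\label{factors}
(f_1-\alpha_1)\cdots(f_N-\alpha_N)=0\quad\text{in } C\otimes_PL .
\end{equation}

A regular ring containing a field is a direct summand of each of its module-finite extensions \cite{Ho}. So there is a $P$--linear map $\rho\colon P[\alpha_1,\ldots,\alpha_N]\to P$ with $\rho(1)=1$. Extend it to a $K$--linear map $L\to K$, and apply $1\otimes\rho$ to \eqref{factors}. We get
\[ \sum_{J\subseteq\{1,\ldots,N\}}(-1)^{N-|J|}\rho\Big(\prod_{i\notin J}\alpha_i\Big)\prod_{i\in J}f_i=0 \]
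in $C\otimes_PK$. The coefficients lie in $P$, and that of the full product is $1$. As $C$ is torsion-free, the relation holds in $C$.
\end{proof}

Recall that $R$ is {\em unmixed} if $\dim\widehat R/\p=\dim R$ for all $\p\in\Ass\widehat R$. The next theorem needs neither the Cohen--Macaulay property nor finite colength.

\begin{Theorem}\label{reesmult}
Let $R$ be an unmixed local ring containing a field. Let $U\subseteq E\subseteq F=R^r$ be submodules such that $U$ is a reduction of $E$ and $U_\p=F_\p$ for all $\p\in\Ass R$. Then
\[ \red_U(E)<e(\Rees(U)). \]
\end{Theorem}

\begin{proof}
We may assume that $R$ is complete, with coefficient field $k$. Put $B=\Rees(U)$ and $B'=\Rees(E)$, so that $B'$ is a finite $B$--module. Let $\M$ be the graded maximal ideal of $B$, let $\widehat B$ be the $\M$--adic completion, and put $N=e(B)$ and $C=B'\otimes_B\widehat B$.

Since $B\subseteq B'\subseteq A$, every associated prime of the $B$--modules $B$ and $B'$ has the form $\mathfrak P=\p A\cap B$ with $\p\in\Ass R$. For such a prime we have $B_\p=B'_\p=A_\p$. The dimension formula gives $\dim(B/\mathfrak P)_\M=d+r$, where $d=\dim R$. Moreover $B'/B$ has smaller dimension. Because $B$ is excellent, $\widehat B/\mathfrak P\widehat B$ is reduced and equidimensional. Therefore all associated primes of the $\widehat B$--module $C$ have dimension $d+r$.

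Let $z_1,\ldots,z_{d+r}$ generate a reduction of the maximal ideal of $\widehat B$, and put $P=k[[z_1,\ldots,z_{d+r}]]$. By the above, $C$ is a finite torsion-free $P$--module. Its rank is
\[ e_0((z),C)=e_0((z),\widehat B)=N. \]

Let $f_1,\ldots,f_N\in E$, and consider the finite graded $B$--module
\[ M=B'/(B+BE+\cdots+BE^{N-1}). \]
By Lemma~\ref{product}, the product $f_1\cdots f_N$ vanishes in $M\otimes_B\widehat B$, hence in $M_\M$. It is homogeneous, so it vanishes in $M$. Reading this in degree $N$, we obtain
\[ f_1\cdots f_N\in\sum_{j<N}U^{N-j}E^j=UE^{N-1}. \]
Thus $E^N=UE^{N-1}$.
\end{proof}

\section{Bounds by the Buchsbaum--Rim multiplicity}

We return to a Cohen--Macaulay ring $R$ of dimension $d\geq1$. Throughout this section $E\subseteq\m^qF$ has finite colength and $q\geq1$.

Our first bound holds in every characteristic, including mixed characteristic. As in the case of ideals (\cite{Sa}, \cite{V05}), we count generators and apply the theorem of Eakin and Sathaye \cite{ES}. We use its graded form \cite{Ca}: if $G$ is a standard graded algebra over an infinite field and $\dim G_j<\binom{j+n}{n}$, then $G_j=(h_1,\ldots,h_n)G_{j-1}$ for some $h_1,\ldots,h_n\in G_1$.

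\begin{Theorem}\label{general}
We have
\[ \red(E)\leq n\Big(\frac{\br(E)-r+1}{q}-1\Big)\leq n(\br(E)-r). \]
In particular \eqref{buv} holds for all $d\geq1$ and $r\geq2$.
\end{Theorem}

\begin{proof}
We use the notation of Corollary~\ref{chain}. For $i<d$, Proposition~\ref{known}(a) applied to a minimal reduction of $E_i$ gives
\[ \lambda(F_i^j/E_i^j)\leq b_i\binom{j+n-i-1}{n-i}. \]
For $i=d$ we have
\[ \lambda(F_d^j/E_d^j)+\nu(E_d^j)\leq\lambda(F_d^j)=b_d\binom{j+r-1}{r-1}. \]
Since $b_i\leq b_1$ for $i\geq1$, repeated use of Lemma~\ref{section}(a) yields
\begin{align*}
\nu(E^j)&\leq b_1\Bigg[\sum_{l=r}^{n-1}\binom{j+l-1}{l}+\binom{j+r-1}{r-1}\Bigg]\\
&=b_1\binom{j+n-1}{n-1}=\frac{nb_1}{j+n}\binom{j+n}{n}.
\end{align*}
For $j=n(b_1-1)+1$ this is less than $\binom{j+n}{n}$. Apply the theorem of Eakin and Sathaye to $\Rees(E)/\m\Rees(E)$. By Nakayama's lemma we get a submodule $U\subseteq E$ with $n$ generators such that $E^j=UE^{j-1}$. Hence $\red(E)\leq n(b_1-1)$, and $b_1\leq(\br(E)-r+1)/q$.
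\end{proof}

When $R$ contains a field, Theorem~\ref{reesmult} does better, and it applies to all minimal reductions.

\begin{Theorem}\label{main1}
Suppose that $R$ contains a field, and let $U$ be any minimal reduction of $E$. Then the following hold.
\begin{enumerate}
\item[{\rm (a)}] $\red_U(E)<d\cdot\br(E)-(r-1)\binom{d+1}{2}$.
\item[{\rm (b)}] If $q\geq2$, then $\red_U(E)<\dfrac{\br(E)-d(r-1)-1}{q-1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Corollary~\ref{chain} to $U$, so that $b_0=\br(U)=\br(E)$. Theorem~\ref{reesmult} and Lemma~\ref{section}(b) give
\[ \red_U(E)<e(\Rees(U))\leq b_1+\cdots+b_d. \]
Since $b_i\leq b_0-i(r-1)$, assertion (a) follows. Adding the inequalities $qb_i\leq b_{i-1}-(r-1)$ for $1\leq i\leq d$, we find
\[ (q-1)(b_1+\cdots+b_d)\leq b_0-b_d-d(r-1). \]
This proves (b), because $b_d\geq1$.
\end{proof}

\begin{Corollary}
Suppose that $R$ contains a field. Let $I\subseteq\m^q$ be an $\m$--primary ideal, with $q\geq2$. Then $\red_J(I)<e_0(I)/(q-1)$ for every minimal reduction $J$ of $I$.
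\end{Corollary}

\section{Splitting of Sally modules}

In this section $R$ is a complete Cohen--Macaulay local ring of dimension $d\geq2$ with coefficient field $k$, and $U=(a_1,\ldots,a_n)$ is a parameter module. We put $B=\Rees(U)$. We regard $A$ and $B$ as graded algebras over the standard graded polynomial ring
\[ D=k[X_1,\ldots,X_n],\qquad X_i\mapsto a_i . \]

\subsubsection*{Unmixedness}
The determinantal description of $B$ in the next proof is known (compare \cite{KN}). We include the short argument.

\begin{Lemma}\label{torsionfree}
The ring $B$ is Cohen--Macaulay, the map $D\to B/\m B$ is an isomorphism, and $A/B$ is a torsion-free $D$--module.
\end{Lemma}

\begin{proof}
Let $\varphi$ be the $r\times n$ matrix with columns $a_i$. Append to it the row $(X_1,\ldots,X_n)$, and let $\mathfrak b\subseteq R[X]$ be the ideal of maximal minors of the resulting matrix. It lies in the kernel of $R[X]\to B$.

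Let $\p\neq\m$ be a prime of $R$. After a change of basis over $R_\p$, the matrix $\varphi$ consists of an identity block followed by zeros. Then $\mathfrak b_\p$ is generated by $n-r=d-1$ of the new variables, and $(R[X]/\mathfrak b)_\p=B_\p$. The primes of $R[X]$ that contain $\m$ have height at least $d$. Hence $\mathfrak b$ has grade at least $d-1$, and by Proposition~\ref{known}(b) it is perfect of grade $d-1$. In particular no associated prime of $R[X]/\mathfrak b$ contains $\m$. It follows that $B=R[X]/\mathfrak b$, which is Cohen--Macaulay. Since $\mathfrak b\subseteq\m R[X]$, we get $B/\m B=D$.

Every element of $A/B$ is killed by a power of $\m$. So each $\q\in\Ass_B(A/B)$ contains the prime $\m B$, which has positive height. Suppose that $\q\neq\m B$, and let $\kappa$ be the residue field of $B_\q$. Then $\depth B_\q\geq2$, so $\Ext^1_{B_\q}(\kappa,B_\q)=0$. Also $\Hom_{B_\q}(\kappa,A_\q)=0$, because $\m$ contains an $A$--regular element. Hence $\Hom_{B_\q}(\kappa,(A/B)_\q)=0$, a contradiction. Thus the zero divisors on $A/B$ lie in $\m B$, and no nonzero element of $D$ maps into $\m B$.
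\end{proof}

\subsubsection*{A retraction}
We write $\rmH^i(A)$ for the graded local cohomology of $A$ with support in $(a_1,\ldots,a_n)$. The following lemma is where the hypothesis $d\geq2$ is essential.

\begin{Lemma}\label{inject}
The map
\[ F/U\to\rmH^n(A)_{1-n},\qquad f\mapsto\Big[\frac{f}{a_1\cdots a_n}\Big], \]
is injective.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{vanish}
\rmH^i(A)_{1-i}=0\quad\text{for all } i<n .
\end{equation}
The ideal $(a_1,\ldots,a_n)A$ has the same radical as $\m A\cap A_+$. So there is an exact Mayer--Vietoris sequence
\[ \rmH^i_{\m A}(A)\oplus\rmH^i_{A_+}(A)\to\rmH^i(A)\to\rmH^{i+1}_{\m A+A_+}(A). \]
The last term is zero, since $\m A+A_+$ has grade $n+1>i+1$. The module $\rmH^i_{\m A}(A)=\rmH^i_\m(R)[T_1,\ldots,T_r]$ vanishes unless $i=d$. In that case it lives in non-negative degrees, whereas $1-d<0$. The module $\rmH^i_{A_+}(A)$ vanishes unless $i=r$. In that case it lives in degrees at most $-r$, whereas $1-r>-r$. This proves \eqref{vanish}.

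Let $H=\rmH^n_{D_+}(D)$. The \v{C}ech complex of $D$ is a flat resolution of $H$, so $\Tor_i^D(A,H)=\rmH^{n-i}(A)$. The graded dual of the Koszul resolution of $k$ is, after a shift, an exact sequence
\[ 0\to k(n)\to H\to H(1)^{n}\to H(2)^{\binom n2}\to\cdots\to H(n)\to0, \]
in which the generator of $k(n)$ maps to $[1/(X_1\cdots X_n)]$. Break it into short exact sequences
\[ 0\to Z^i\to H(i)^{\binom ni}\to Z^{i+1}\to0,\qquad Z^0=k(n),\quad Z^{n+1}=0 . \]
For $1\leq i\leq n$ they give exact sequences
\[ \Tor_{i+1}^D(A,Z^{i+1})_{1-n}\to\Tor_i^D(A,Z^i)_{1-n}\to\big(\rmH^{n-i}(A)_{1-n+i}\big)^{\binom ni}. \]
The last term vanishes by \eqref{vanish}. Descending induction on $i$ shows that $\Tor_1^D(A,Z^1)_{1-n}=0$. Hence
\[ F/U=(A\otimes_Dk(n))_{1-n}\to(A\otimes_DH)_{1-n}=\rmH^n(A)_{1-n} \]
is injective.
\end{proof}

\begin{Proposition}\label{retraction}
There is a $D$--linear map of degree zero
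\[ \pi\colon A/B\to(F/U)\otimes_kD(-1) \]
that is the identity of $F/U$ in degree one.
\end{Proposition}

\begin{proof}
Let $\rho\colon\rmH^n(A)_{1-n}\to F/U$ be a $k$--linear left inverse of the map in Lemma~\ref{inject}. For $g\in F^j$ put
\[ \pi(g)=\sum_{\alpha\in\mathbb N^n,\ |\alpha|=j-1}\rho\Big(\Big[\frac{g}{a_1^{\alpha_1+1}\cdots a_n^{\alpha_n+1}}\Big]\Big)\otimes X^\alpha . \]
In the sum for $\pi(a_ig)$, the classes with $\alpha_i=0$ vanish. In the other classes we may cancel $a_i$. Hence $\pi(a_ig)=X_i\pi(g)$, and $\pi$ is $D$--linear on $A$. It kills $R=F^0$, for which the sum is empty. Since $R$ generates $B$ as a $D$--module, $\pi$ kills $B$. The last assertion follows from the choice of $\rho$.
\end{proof}

\subsubsection*{The Sally module}
Now let $U$ be a reduction of $E\subseteq\m F$. Put
\[ S'=\Rees(E)/B,\qquad S=\Rees(E)/(B+BE)=\bigoplus_{j\geq2}E^j/U^{j-1}E . \]
Up to a shift, $S$ is the Sally module. It was introduced for ideals by Vasconcelos \cite{V94} and was used for modules in \cite{BJ}. Both $S$ and $S'$ are finite over $B$ and are killed by a power of $\m$. They are therefore finite over $D$.

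\begin{Theorem}\label{split}
The surjection $S'\to S$ has a $D$--linear section of degree zero. The $D$--module $S$ is torsion-free of rank $\br_1(E)-\br(E)+\lambda(F/E)$.
\end{Theorem}

\begin{proof}
Multiplication gives an exact sequence of graded $D$--modules
\[ (E/U)\otimes_kD(-1)\overset{\iota}{\longrightarrow}S'\longrightarrow S\longrightarrow0 . \]
Restrict $\pi$ to $S'\subseteq A/B$, and follow it by the map induced by a $k$--linear projection $F/U\to E/U$. The result is a left inverse of $\iota$, as one checks in degree one. Hence
\[ S'\cong S\oplus\big((E/U)\otimes_kD(-1)\big). \]
In particular $S$ embeds in $A/B$, so it is torsion-free by Lemma~\ref{torsionfree}. By Proposition~\ref{known}(a), for large $j$ we have
\[ \dim_kS'_j=\lambda(F^j/U^j)-\lambda(F^j/E^j)=\br_1(E)\binom{j+n-2}{n-1}+\text{lower terms}. \]
Thus $S'$ has rank $\br_1(E)$. Finally, $\dim_kE/U=\br(E)-\lambda(F/E)$.
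\end{proof}

\section{Rossi's inequality for modules}

We come to the bound by the first Buchsbaum--Rim coefficient. For $r=1$ and $R\supseteq\mathbb Q$, assertion (a) is the theorem of \cite{Ub}.

\begin{Theorem}\label{main2}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq2$ containing a field. Let $E\subseteq\m F$ be a submodule of finite colength, and let $U$ be a minimal reduction of $E$. Put $s=\br_1(E)-\br(E)+\lambda(F/E)$. Then $s\geq0$, and the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $k$ has characteristic zero or characteristic greater than $s$, then
\[ \red_U(E)\leq\br_1(E)-\br(E)+\lambda(F/E)+1 . \]
\item[{\rm (b)}] In any characteristic, $\red_U(E)\leq1$ if $s=0$, and
\[ \red_U(E)\leq(\nu(E)-n)(s-1)+2\quad\text{if } s\geq1. \]
In particular, the inequality in {\rm (a)} holds in every characteristic when $\nu(E)\leq n+1$.
\end{enumerate}
\end{Theorem}

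\begin{proof}
We may assume that $R$ is complete, and we keep the notation of Section 5. By Theorem~\ref{split}, $S$ is torsion-free of rank $s$, so $s\geq0$. If $s=0$, then $S=0$ and $E^2=UE$. Assume that $s\geq1$, and let $\sigma\colon S\to S'$ be a $D$--linear section of degree zero.

Let $f\in E$. Multiplication by $f$ carries $B$ into $B+BE$, so it induces a $D$--linear map $S'\to S$ of degree one. Composing with $\sigma$, we get a $D$--linear endomorphism $\theta$ of $S$ of degree one. Let $g\in E^j$ with $j\geq2$. The image of its class under $\sigma$ is represented by $g+l$ with $l\in U^{j-1}E$, and $fl\in U^{j-1}E^2\subseteq UE^j$. Hence $\theta$ induces multiplication by $f$ on
\[ S/D_+S=\bigoplus_{j\geq2}E^j/UE^{j-1}. \]

Since $S$ is a finite $D$--module, $\theta$ is integral over $D$. As $D$ is normal, the characteristic polynomial of $\theta$ on $S\otimes_D\Frac D$ has coefficients in $D$. Because $S$ is torsion-free, the Cayley--Hamilton theorem gives an identity
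\[ \theta^s+c_1\theta^{s-1}+\cdots+c_s=0\qquad(c_i\in D) \]
on $S$. Taking its homogeneous part of degree $s$, we may assume that $c_i\in D_i$. Therefore $\theta^sS\subseteq D_+S$, and so
\begin{equation}\label{powers}
f^sE^2\subseteq UE^{s+1}\quad\text{for all } f\in E .
\end{equation}

(a) Here $s!$ is a unit of $R$. The identity
\[ s!\,f_1\cdots f_s=\sum_{J\subseteq\{1,\ldots,s\}}(-1)^{s-|J|}\Big(\sum_{i\in J}f_i\Big)^s \]
shows that $E^s$ is generated by $s$--th powers. By \eqref{powers}, $E^{s+2}=UE^{s+1}$.

(b) The generators of $U$ are part of a minimal generating set of $E$. Write $E=U+(f_1,\ldots,f_c)$ with $c=\nu(E)-n$. Every monomial of degree $t=c(s-1)+1$ in $f_1,\ldots,f_c$ is divisible by some $f_i^s$. By \eqref{powers}, $E^{t+2}=UE^{t+1}$.
\end{proof}

Equality occurs in (a) in rank two, in every dimension $d\geq2$.

\begin{Example}\label{sharp}
Let $R=k[[x_1,\ldots,x_d]]$ with $d\geq2$, and let $F=RT_1\oplus RT_2$. With the convention $x_0=x_{d+1}=0$, put
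\[ a_i=x_iT_1+x_{i-1}T_2\quad(1\leq i\leq d+1),\qquad f=x_1T_2 . \]
Let $U=(a_1,\ldots,a_{d+1})$ and $E=U+Rf$. Modulo $\m U$ we have
\[ x_ix_jT_1\equiv-x_{i-1}x_jT_2\equiv x_{i-1}x_{j+1}T_1. \]
Iterating these congruences gives $\m^2F=\m U$. Hence $U$ is a parameter module with $\lambda(F/U)=d+1$, and $\lambda(F/E)=d$.

Substituting $\tau=-a_1/f=-T_1/T_2$ in the identity
\[ \sum_{i=1}^{d+1}a_i\tau^{i-1}=(T_1+\tau T_2)\sum_{i=1}^dx_i\tau^{i-1}, \]
we obtain
\[ f^d+\sum_{i=2}^{d+1}(-1)^{i-1}a_1^{i-2}a_if^{d+1-i}=0 . \]
So $U$ is a reduction of $E$, and $\br(E)=d+1$. The $a_i$ are algebraically independent over $k$ by Lemma~\ref{torsionfree}. The equation above is irreducible, being linear in $a_{d+1}$ with coprime coefficients. Thus $G=k[a_1,\ldots,a_{d+1},f]$ is free over $D$ with basis $1,f,\ldots,f^{d-1}$.

Since $\m E=\m U$, we have $\m E^j=\m U^j$ for all $j$. Comparing degrees in the $x_i$, we get $E^j=G_j\oplus\m U^j$ and $U^j=D_j\oplus\m U^j$. Hence $\Rees(E)/\m\Rees(E)=G$ and $S'=G/D$. It follows that $\red_U(E)=d-1$ and $\br_1(E)=d-1$. Therefore
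\[ \br_1(E)-\br(E)+\lambda(F/E)+1=(d-1)-(d+1)+d+1=\red_U(E). \]
\end{Example}

Unlike in the case of ideals, the hypothesis $d\geq2$ cannot be dropped.

\begin{Example}
Let $R=k[[t^2,t^3]]$, $F=R^2$ and $E=\m F$. Then
\[ \lambda(F^j/E^j)=(j+1)(2j-1)=4\binom{j+1}{2}-j-1\quad\text{for } j\geq1. \]
So $\br_1(E)-\br(E)+\lambda(F/E)+1=1-4+2+1=0$. However $\red(E)\geq1$, because $\nu(E)=4>2=n$.
\end{Example}

Two questions are left open by our methods. In Example~\ref{sharp} we have $\red_U(E)=\br(E)-2$, with $\br(E)$ arbitrarily large. So no bound of the form $c\cdot\br(E)$ with $c<1$ holds in all dimensions. Theorem~\ref{main1} reaches $c=1$ when $E\subseteq\m^2F$.

\begin{Question}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq2$ containing a field. Let $E\subseteq\m F$ have finite colength, and let $U$ be a minimal reduction of $E$.
\begin{enumerate}
\item[{\rm (a)}] Is $\red_U(E)<\br(E)$ also when $E\not\subseteq\m^2F$?
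\item[{\rm (b)}] Does Theorem~\ref{main2}(a) hold without the restriction on the characteristic?
\end{enumerate}
\end{Question}

\end{document}
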